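# Symmetric chains in the partition lattice: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeb, Damiani and D'Antona proved that the lower half of the partition lattice can be covered by disjoint symmetric chains. We deduce this from one observation: in the arc diagram of a partition, a long arc excludes only two arcs of length one. Their theorem also says that the chains can be made to follow de Bruijn's decomposition of the Boolean lattice. We prove this full form by a short induction that uses only de Bruijn's recursion. Both arguments are self-contained.

## 1. The theorem

Let $\Pi(X)$ be the lattice of partitions of a finite nonempty set $X$ of integers, ordered by refinement. The rank of a partition is $|X|$ minus its number of blocks, and a cover merges two blocks. Write $[n]=\{1,\dots,n\}$ and $\Pi_{n+1}=\Pi([n+1])$. Let $\mathcal B_n$ be the lattice of subsets of $[n]$, which we identify with binary words of length $n$. Both $\Pi_{n+1}$ and $\mathcal B_n$ have rank $n$.

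All *chains* are saturated: each term covers the preceding one. Two consecutive terms form a *link*. A chain in a lattice of rank $n$ is *symmetric* if the ranks of its first and last terms sum to $n$.

**De Bruijn's decomposition** $\mathcal D_n$ of $\mathcal B_n$ is defined recursively [1]. The only chain of $\mathcal D_0$ consists of the empty word. To obtain $\mathcal D_{n+1}$, replace each chain $C=(c_1,\dots,c_m)$ of $\mathcal D_n$ by

$$
\alpha C=(c_10,\dots,c_m0,\;c_m1),\qquad \beta C=(c_11,\dots,c_{m-1}1). \tag{1}
$$

Empty chains are always discarded. These two chains contain each one-letter extension of a word of $C$ exactly once. In each, the sum of the end ranks is one more than in $C$. Hence $\mathcal D_n$ partitions $\mathcal B_n$ into symmetric chains.

**The classes $\Pi_S$** are needed only for part (C) below. List the blocks of a partition $\pi$ in decreasing order of their minima, and let $s_1,\dots,s_t$ be their sizes. Put

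$$
w(\pi)=1^{s_1-1}\,0\,1^{s_2-1}\,0\cdots0\,1^{s_t-1}.
$$

This word has length $|X|-1$, and its number of ones is the rank of $\pi$. For $S\in\mathcal B_n$, let $\Pi_S=\{\pi\in\Pi_{n+1}:w(\pi)=S\}$. These are the classes of [5]: the nonzero entries of the "code" of $S$ used there are $s_1,\dots,s_t$.

**Theorem** (Loeb, Damiani and D'Antona [5]). *Let $n\ge0$.*

**(A)** *The lattice $\Pi_{n+1}$ can be partitioned into chains so that each chain beginning at rank $i$ ends at rank $n-i$ or higher.*

**(B)** *Pruning the tops of any such family gives disjoint symmetric chains that contain every partition with more than $\lfloor (n+1)/2\rfloor$ blocks. No family of disjoint symmetric chains has more chains or covers more partitions.*

**(C)** *The chains in (A) can be chosen to follow $\mathcal D_n$. That is, for each link $S\to S'$ of $\mathcal D_n$, they link all of $\Pi_S$ injectively to part of $\Pi_{S'}$, and they have no other links.*

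### Previous work

The proof in [5] is the simplest earlier proof that I know. It has four steps:

1. Identify $\mathcal D_n$ with the parenthesis-matching decomposition of Greene and Kleitman [2] and Leeb.
2. Read off from the parentheses the local form of a link.
3. Translate this, through a coding of sets, into a statement about block sizes.
4. Construct a merging map $\Pi_S\to\Pi_{S'}$ and prove that it is injective.

Thus (A) and (B) are reached only through (C).

Related matching theorems are known. Kung [4] proved that there are matchings between consecutive ranks in the lower half of the partition lattice. Huh and Wang [3] used the hard Lefschetz theorem to obtain order-raising injections from rank $p$ to rank $q$, for $p\le q\le n-p$, in every realizable geometric lattice of rank $n$. Simion and Ullman [7] decomposed the lattice of *noncrossing* partitions completely into symmetric chains, and also into symmetrically placed Boolean lattices.

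### What is new

The contribution is the proofs.

* **Section 2** proves (A) and (B) with none of the four steps above. The argument comes down to the inequality $m\ge n-2k$. It works with any symmetric chain decompositions of the Boolean lattices.
* **Section 3** proves (A) and (C) together by applying (1) directly to partitions. It needs no parenthesis matching, no local description of links and no recovery argument for a merging map. With the pruning paragraph of Section 2, it proves the whole theorem on its own.

Some ingredients are borrowed. The arc representation is the classical correspondence between partitions and rook placements [8, §2.4]. The classes of partitions with fixed long arcs appear as orbits of a group action in Marberg [6], who uses them to prove enumerative identities. Passing through Boolean pieces, and splitting off a doubled copy of a smaller lattice as in Case 1 below, are devices used for noncrossing partitions in [7].

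## 2. The symmetric chains

An *arc* of a partition is a pair $(i,j)$, with $i<j$, of consecutive elements of one block. Say that two distinct pairs *conflict* if they have the same left end or the same right end. Partitions of $[n+1]$ correspond bijectively to conflict-free sets of pairs $i<j$: such a set divides $[n+1]$ into increasing paths, which are the blocks. The rank is the number of arcs, and adding an arc merges two blocks.

Call the $n$ arcs $(i,i+1)$ *short*, and all others *long*.

**Proof of (A).** Group the partitions according to their set of long arcs, and consider a group with $k$ long arcs. Short arcs never conflict with each other, and a long arc $(i,j)$ conflicts with just two of them, namely $(i,i+1)$ and $(j-1,j)$. So the number $m$ of short arcs that remain available satisfies

$$m\ge n-2k,$$

and any subset of them may be chosen. The group is therefore a copy of $\mathcal B_m$ with all ranks raised by $k$. Partition $\mathcal B_m$ into symmetric chains. In $\Pi_{n+1}$, the end ranks of each of these chains sum to $m+2k\ge n$. ∎

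**Proof of (B).** From a chain beginning at rank $i$, delete all terms of rank greater than $n-i$. What remains is symmetric if $i\le n/2$, and empty otherwise. A term of rank $r\le n/2$ survives, since $r\le n-r\le n-i$. The partitions of rank at most $n/2$ are exactly those with more than $\lfloor(n+1)/2\rfloor$ blocks.

Every symmetric chain meets rank $\lfloor n/2\rfloor$, which our family exhausts, so no family has more chains. Every family of disjoint symmetric chains covers equally many partitions of ranks $r$ and $n-r$. Ours exhausts each rank $r\le n/2$, so no family covers more partitions. ∎

**Example.** For $n=3$, the fifteen partitions fall into five groups.

| Long arcs | Available short arcs | Group |
|---|---|---|
| none | $(1,2),(2,3),(3,4)$ | the eight partitions into intervals |
| $(1,3)$ | $(3,4)$ | $13/2/4<134/2$ |
| $(2,4)$ | $(1,2)$ | $1/24/3<124/3$ |
| $(1,4)$ | $(2,3)$ | $14/2/3<14/23$ |
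| $(1,3),(2,4)$ | none | $13/24$ |

Pruning removes only $13/24$.

## 3. Following de Bruijn's chains

A *tail* is a final segment of a chain of some $\mathcal D_n$. Let $T=(c_1,\dots,c_m)$ be a tail, and write $Tu$ for the result of appending a word $u$ to each term. Three facts can be read off from (1).

1. $\alpha T$ and $\beta T$ are tails. Indeed, if $T$ is a final segment of $C$, they are final segments of $\alpha C$ and $\beta C$.
2. $T01$ is a tail, since it equals $\beta\alpha T$.
3. $T1$ can be cut into tails, namely $\beta T$ and the last term $c_m1$ of $\alpha T$.

**Proposition.** *For every finite nonempty set $X$ of integers, $\Pi(X)$ can be partitioned into chains, each of which is mapped by $w$, term by term, onto a tail.*

**Proof.** We use induction on $|X|$; the case $|X|=1$ is trivial. Let $a<b$ be the two smallest elements of $X$. Sort the partitions of $X$ according to the block $A$ containing $a$. This block is listed last in the definition of $w$.

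*Case 1: $A=\{a\}$ or $b\in A$.* For $\sigma\in\Pi(X\setminus\{a\})$, form $\sigma0$ by adding $a$ as a singleton, and form $\sigma1$ by adding $a$ to the block of $b$. Every partition in this case arises exactly once. Both operations preserve covers, $\sigma1$ covers $\sigma0$, and

$$w(\sigma0)=w(\sigma)0,\qquad w(\sigma1)=w(\sigma)1.$$

So we may apply (1) to each chain $C$ that induction supplies for $X\setminus\{a\}$, and the resulting chains partition this case. If $C$ maps onto the tail $T$, then $\alpha C$ and $\beta C$ map onto $\alpha T$ and $\beta T$, which are tails by fact 1.

*Case 2: $|A|\ge2$ and $b\notin A$.* Fix such a set $A$. Adjoin it as a block to every term of the chains that induction supplies for the nonempty set $X\setminus A$. The resulting chains contain each partition with block $A$ exactly once. On words, adjoining $A$ appends $01$ and then $|A|-2$ further ones. By fact 2 and repeated use of fact 3, each resulting chain can be cut into pieces that map onto tails. ∎

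**Proof of (A) and (C).** Take the chains of the Proposition for $X=[n+1]$. The end ranks of a tail of $\mathcal D_n$ sum to at least $n$, and $w$ preserves rank. This gives (A).

Let $S\to S'$ be a link of $\mathcal D_n$. A tail containing $S$ continues to $S'$, so every $\pi\in\Pi_S$ is followed in its chain by a member of $\Pi_{S'}$. These successors are distinct because the chains are disjoint. Every link of our chains arises this way, since it maps to a link of a tail. This gives (C). ∎

## 4. A by-product

The construction of Section 2 also identifies exactly where pruning is needed. Two arcs $(i,j)$ and $(i',j')$ *cross* if $i<i'<j<j'$. Short arcs cross nothing, so all partitions in a group have the same crossings. Hence (A) also holds within the set of partitions having any prescribed number of crossings.

The inequality $m\ge n-2k$ is strict precisely when two long arcs exclude the same short arc $(t,t+1)$. These arcs must be $(i,t+1)$ and $(t,j)$ with $i<t<t+1<j$, so they cross. For noncrossing partitions we therefore have $m=n-2k$, and the chains are already symmetric. Thus the same construction restricts to a symmetric chain decomposition of the noncrossing partition lattice, which recovers the theorem of Simion and Ullman [7].
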